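\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\core}{\mathfrak{c}}
\newcommand{\whV}{\widehat{V}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title[Whitehead torsion of symplectic fillings]{Whitehead torsion and the
diffeomorphism type of symplectic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a Liouville domain of dimension at least four, and $W$ a
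symplectically aspherical filling of the contact boundary of $V\times D^2$.
We prove that the chain complex of $(W,V)$ over $\Z[\pi_1(W)]$ is acyclic and
has no Whitehead torsion. Hence $W$ is diffeomorphic to $V\times D^2$ if and
only if its boundary is $\pi_1$-injective. In particular, a subcritically
Stein fillable contact manifold of dimension at least five has only one Stein
filling up to diffeomorphism, whatever its fundamental group. It has only one
symplectically aspherical filling up to diffeomorphism if that group has no
non-trivial perfect normal subgroup. The proof combines filtered Floer
homology with controlled algebra.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the extent to which a contact manifold
determines its symplectic fillings. Fillings $(W,\omega)$ are understood to
be strong and connected. To exclude blow-ups we ask that they be
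\emph{symplectically aspherical}, which means that $[\omega]$ vanishes on
$\pi_2(W)$.

Throughout, $V$ is a connected Liouville domain of dimension $2n-2\geq4$, and
$(M,\xi)$ is the contact boundary of $V\times D^2$, with corners rounded. We
regard $V$ as the page $V\times\{1\}\subset M$. By Cieliebak's splitting
theorem \cite[Section~14.4]{CE}, every subcritically Stein fillable contact
manifold of dimension at least five has this form.

For the standard sphere, Eliashberg, Floer and McDuff \cite{McD} showed that
every symplectically aspherical filling is diffeomorphic to a ball. After
homological results of Oancea and Viterbo \cite{OV}, Barth, Geiges and
Zehmisch \cite[Theorem~1.5]{BGZ} proved uniqueness up to diffeomorphism for
all simply connected, subcritically Stein fillable contact manifolds. They
also treated some non-trivial fundamental groups with vanishing Whitehead
group. The strongest result known to us is the following
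\cite[Theorems~1.1 and~1.2]{Zhou}.

\begin{thm}[Zhou]\label{thm:zhou}
Every symplectically aspherical filling $W$ of $(M,\xi)$ is a Liouville
filling. If $\pi_1(M)$ is abelian and $\Wh(\pi_1(M))=0$, then $W$ is
diffeomorphic to $V\times D^2$.
\end{thm}

The condition on the Whitehead group already fails for $\pi_1(M)=\Z_5$. It is
imposed because the proofs produce an $h$-cobordism whose torsion they do not
determine. Zhou discusses this obstacle at the end of \cite{Zhou}, where he
suggests that uniqueness should hold for every $V$. We show that the torsion
is always zero.

\begin{thm}\label{thm:torsion}
Let $W$ be a symplectically aspherical filling of $(M,\xi)$. Then the
cellular chain complex $C_*(W,V;\Z[\pi_1(W)])$ is acyclic, and its torsion in
$\Wh(\pi_1(W))$ vanishes.
\end{thm}

No assumption is made on fundamental groups or Chern classes, and neither $V$
nor $W$ has to be Stein. The acyclicity is close to what the covering
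arguments in \cite{BGZ,Zhou} give; the main point is the torsion. The proof
is in Section~\ref{sec:proof}. In Section~\ref{sec:diffeo} we deduce our main
result.

\begin{thm}\label{thm:diffeo}
Let $W$ be a symplectically aspherical filling of $(M,\xi)$.
\begin{itemize}
\item[(a)] The homomorphism $\pi_1(M)\to\pi_1(W)$ is surjective, and its
kernel is a perfect group.
\item[(b)] The filling $W$ is diffeomorphic to $V\times D^2$ if and only if
this kernel is trivial.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:unique}
\begin{itemize}
\item[(a)] Every Stein filling of $(M,\xi)$ is diffeomorphic to
$V\times D^2$.
\item[(b)] If $\pi_1(M)$ has no non-trivial perfect normal subgroup, then
every symplectically aspherical filling of $(M,\xi)$ is diffeomorphic to
$V\times D^2$.
\end{itemize}
\end{cor}

Part (b) covers all residually solvable groups, in particular all abelian
groups, free groups and surface groups. Part (a) should be compared with
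\cite[Theorem~1.6]{BGZ}, which says that the \emph{subcritical} Stein
fillings are \emph{homotopy equivalent}. For those fillings we obtain the
following in Section~\ref{sec:symp}. In \cite[Theorem~10.1]{BGZ} it was
proved for $2$-subcritically fillable manifolds under two further topological
assumptions.

\begin{thm}\label{thm:flexible}
If a closed, connected contact manifold of dimension at least five is
subcritically Stein fillable, then all its flexible Stein fillings, and in
particular all subcritical ones, are Stein deformation equivalent.
\end{thm}

We do not know whether the kernel in Theorem~\ref{thm:diffeo} can be
non-trivial. This is the one remaining obstruction to the unconditional
uniqueness of symplectically aspherical fillings; see Remark~\ref{rem:open}.

Here is the idea of the proof. We cover $W$ by small sets and use Floer
homology to attach a chain complex to each union of them, depending on a
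Hamiltonian. For the zero Hamiltonian these complexes assemble to
$C_*(W,V)$. For a large translation in the $\C$-direction they are locally
acyclic, by the spectral estimate of Section~\ref{sec:spectral}. Along the
path between the two, a gap in the action spectrum ensures that they change
only by local equivalences. Controlled algebra, the subject of
Section~\ref{sec:control}, shows that local equivalences have no torsion.

Whitehead torsion has been controlled by Floer theory before. Abouzaid and
Kragh \cite{AK} did so for nearby Lagrangians, and Kim \cite{Kim} for
isomorphic closed Lagrangians in Weinstein manifolds with $c_1=0$. Kim's
argument rests on a Lefschetz fibration, which is not available for a general
Liouville filling. Our use of local test functions is inspired by the sheaves
that Viterbo \cite{Vit} builds from Floer complexes. For recent results on
the homotopy groups of fillings, under index assumptions, see \cite{Sha}.

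\section{The completion and its Floer complexes}\label{sec:floer}

\subsection{The completion}
From Theorem~\ref{thm:zhou} we use only that $W$ is a Liouville filling. Let
$(Z,\lambda)$ be its completion, with core $\core$. Write $\whV$ for the
completion of $V$, and $r$ for its radial coordinate, so that $V=\{r\leq1\}$.
Give $\whV\times\C$, with coordinates $v$ and $z=x+\mathrm{i}y$, the Liouville
form $\lambda_V+\frac12(x\,\rmd y-y\,\rmd x)$.

The complements of the cores in $Z$ and in $\whV\times\C$ are both the
symplectisation of $(M,\xi)$, and we identify them. Then $z$ extends
continuously to $Z$, by zero on $\core$. For $0<\rho\leq1$ put
\[ W_\rho=\core\cup\{r\leq\rho^2,\ |z|\leq\rho\}. \]
This is a copy of $W$ with corners. It is the image of $W_1$ under the map
$\Phi_\rho$ of the Liouville flow that satisfies
$\Phi_\rho^*\lambda=\rho^2\lambda$ and $z\circ\Phi_\rho=\rho z$.

\subsection{Floer complexes}
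Our convention is $\rmd\lambda(X_K,\cdot\,)=-\rmd K$, so $X_x=\partial_y$.
The \emph{action} of a trajectory $\gamma$, closed or not, is
$\int K\,\rmd t-\int_\gamma\lambda$. An \emph{orbit} is a contractible
$1$-periodic trajectory. The \emph{spectrum}, i.e.\ the set of actions of
orbits, is closed and of measure zero for the Hamiltonians considered here.
We identify Hamiltonians that differ by a function of $t$ with mean zero.
The concatenation $K*K'$ runs first the flow of $K$ and then that of $K'$, in
separate time intervals.

Call $K$ \emph{admissible} if, outside a compact set, $K_t=k_t(z)$, where
$k_t$ is constant outside a compact subset of $\C$. To define Floer complexes
we pass to a non-degenerate perturbation. Outside a compact set it has the
form $\tilde k_t(z)+g(v)$, where $\tilde k_t$ and $g$ eventually decrease with
small slope in $|z|^2$ and $r$, respectively. The almost complex structure is
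split there, and convex in each factor. The maximum principle then applies to
the two factors separately, as in \cite{Oan,Zhou}, and exactness excludes
bubbling.

All complexes are $\Z/2$-graded, with integer coefficients. The differential
lowers the action. If $0$ is not in the spectrum, $C(K)$ denotes the
subcomplex generated by the orbits of negative action, and $HF^{<a}(K)$ is
the homology of $C(K-a)$. We use the following standard facts.

\smallskip
(F1) \emph{Functoriality.} For $K\geq K'$ there is a continuation map
$C(K)\to C(K')$. For a finite set of Hamiltonians, these maps can be realised
by a strictly commutative diagram of quasi-isomorphic complexes, unique up to
natural quasi-isomorphism. To get it, choose coherent higher continuation
maps for all chains $K_0\geq\dots\geq K_p$, see \cite{Par,Var}, and replace
$C(K)$ by the homotopy colimit over the Hamiltonians $\geq K$.

\smallskip
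(F2) \emph{Invariance.} If $K_s$ is a path of admissible Hamiltonians, none
with $0$ in its spectrum, then the groups $HF^{<0}(K_s)$ are isomorphic,
compatibly with the maps to the full Floer homology. If $K_s$ decreases with
$s$, the isomorphism is the continuation map.

\smallskip
(F3) \emph{Small Hamiltonians.} Consider finitely many $C^2$-small autonomous
Hamiltonians $f$, possibly reparametrised in time, with a common regular
value $a$. The diagram $f\mapsto C(f-a)$ is naturally quasi-isomorphic to the
diagram of singular chains of $\{f\leq a\}$, taken relative to the part
outside a large compact set. Indeed, by (F2) we may undo the
reparametrisation and scale the functions down. The moduli spaces in (F1)
then consist of gradient trajectories \cite{HS}, and the descending manifolds
of these Morse families give the comparison, cf.~\cite{Hut}. In particular,
$HF^{<a}(0)=H_*(W,\partial W)$ for $a>0$.

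\smallskip
(F4) \emph{Products} \cite{Sch,FS}. There are products
\[ HF^{<a}(K)\otimes HF^{<b}(G)\longrightarrow HF^{<a+b}(K*G) \]
that commute with continuation maps in both variables. On
$H_*(W,\partial W)$ this is the intersection product. The fundamental class
$e\in HF^{<b}(0)$, $b>0$, acts by the map that raises the level from $a$ to
$a+b$.

\subsection{Excision}
The next lemma is a simple case of Varolgunes' Mayer--Vietoris
argument~\cite{Var}. A function is called \emph{flat} if it vanishes to
infinite order on its zero set.

\begin{lem}\label{lem:excision}
Let $K$ be admissible, and let $w,w'\geq0$ be admissible and flat, with $w$
compactly supported. Suppose that none of
\[ K,\quad K-w,\quad K-w',\quad K-w-w' \]
has an orbit of action $0$, or an orbit that meets both $\supp w$ and
$\supp w'$ in $S^1\times Z$. Then the square formed by their complexes $C$
has acyclic total complex.
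\end{lem}

\begin{proof}
Perturb the four Hamiltonians by the same small function, so that all become
non-degenerate and the hypothesis persists. Use continuation data
$K-\alpha w-\alpha'w'$, with $\alpha,\alpha'$ non-decreasing along the
cylinder, and filter the total complex by action.

A solution that preserves the action is a trivial cylinder. It lies in the
zero set of each function that is being switched on, so by flatness it is
regular. The associated graded complex therefore splits into summands, each
generated by copies of a single loop $\gamma$.

Say that $\gamma$ avoids $\supp w$. For $\alpha'\in\{0,1\}$, it is then an
orbit of $K-\alpha'w'$ if and only if it is an orbit of $K-w-\alpha'w'$. The
actions agree, and the trivial cylinder maps one generator to $\pm$ the
other. So the summand is the cone of an isomorphism.
\end{proof}

\section{A spectral estimate}\label{sec:spectral}
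We now construct a Hamiltonian $G$ that is large on $W_\rho$, but whose unit
is represented at a low action level. Fix $L>1$, and let $\rho>0$ be small.
Choose two smooth functions as follows.
\begin{itemize}
\item The function $\nu(x)\geq0$ has support $[2\rho,3\rho]$ and integral $4$.
It is symmetric about the midpoint of that interval and strictly increasing on
the left half.
\item The function $b(y)\geq0$ is even. It equals $5\rho$ on $[0,L]$, has
negative derivative on $(L,L+1)$, and vanishes beyond $L+1$.
\end{itemize}
Set
\[ A=\int_\R b\in[10\rho L,10\rho(L+1)],\qquad B(x)=\int_{-\infty}^x\nu,
\qquad B^\sharp(x,y)=B(x+b(y)). \]
The flow of $B$ is $\varphi_t(x,y)=(x,y+t\nu(x))$. The flow of $B^\sharp$ is
$\varphi^\sharp_t=\chi\varphi_t\chi^{-1}$, where $\chi(x,y)=(x-b(y),y)$.
Neither flow ever decreases $y$.

The difference $R=B^\sharp-B\geq0$ has compact support, and the isotopy
$\varphi_{-t}\varphi^\sharp_t$ is generated by
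\[ G_t=R\circ\varphi_t\geq0. \]
On the rectangle $\{|x|\leq2\rho,\ |y|\leq L\}$ we have $B=0$ and $G_t=4$.
Thus $B$ and $G$ define Hamiltonians on $Z$ that are constant on $W_\rho$, and
$G$ is admissible.

\begin{prop}\label{prop:spectral}
For $\rho$ sufficiently small, the fundamental class $e$ lies in the image of
the continuation map $HF^{<3A}(G)\to HF^{<3A}(0)$.
\end{prop}

\begin{proof}
A subscript $\C$ will indicate Floer homology in the plane.

\smallskip
\emph{Step 1: the spectrum.} For $0<s\leq1$, let $G^s$ be defined like $G$,
with $s\nu$ in place of $\nu$. Its spectrum is the same in $Z$ and in $\C$. A
point $(x,y)$ is fixed by its time-one map if and only if
\[ p:=b(y)=b(y+q),\qquad q:=s\nu(x)=s\nu(x+p). \]
The action is that of the $sB^\sharp$-trajectory minus that of the
$sB$-trajectory. With the primitive $x\,\rmd y$ one finds it to be
\[ s\int_x^{x+p}\nu+\int_y^{y+q}b-pq. \]
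If $q=0$, this is $0$ or $4s$. If $q>0$ and $p=0$, it is $0$ or $A$.

Suppose $p,q>0$. Then $x$ and $x+p$ lie symmetrically in $\supp\nu$, so
$p<\rho$. Hence $y=-q/2$ and $L<|y|<L+1$. Each of the two integral terms is at
least $pq$. The first is also at least $4s-\rho q$, and the second is at least
$10\rho L$. So the action is at least
$\max\bigl(10\rho L,\,4s-\rho(2L+2)\bigr)$.

It follows that the spectrum of $G^s$ lies in
$\{0,4s\}\cup[10\rho L,\infty)$. For small $\rho$, that of $G$ lies in
$\{0,A\}\cup[3,\infty)$.

An orbit of $G$ with action $A$ has $p=0$ and $2\rho<x<3\rho$. With
$y_t=y+tq$, it is given by
\[ t\longmapsto\varphi_{-t}\bigl(x-b(y_t),y_t\bigr). \]
When its first coordinate lies in $[-\rho,\rho]$, we have
$\rho<b(y_t)<4\rho$. Then $|y_t|>L$, and $\varphi_{-t}$ acts trivially. So
these orbits avoid the disc $\{|z|\leq\rho\}$.

\smallskip
\emph{Step 2: the groups $HF^{<A/2}(G)$ and $HF_\C^{<A/2}(G)$ vanish.} The
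level $\min(2s,5\rho L)$ is never in the spectrum of $G^s$. By (F2) it
suffices to show that $HF^{<2s}(G^s)=0$ for small $s$, and likewise in $\C$.

The only critical values of $R$ are $0$ and $4$. Thus, for small $s$, neither
$G^s$ nor $sR$ has spectrum in $(0,4s)$. The two differ by $O(s^2)$, so
continuation maps in both directions give
$HF^{<2s}(G^s)\cong HF^{<2s}(sR)$.

The set $\{R=4\}=\{x\leq2\rho,\ x+b(y)\geq3\rho\}$ is a disc, and hence so is
$\{R\geq2\}$. Therefore $\{R\leq2\}$ deformation retracts onto its end, both
in $\C$ and in $Z$. Now apply (F3).

\smallskip
\emph{Step 3: the estimate in the plane.} The shear $\chi$ is the time-one
map of the flow $\chi_s$ of $Q(y)=\int_{-\infty}^yb$. The compactly supported
maps $\varphi_{-t}\chi_s\varphi_t\chi_{-s}$ equal the identity when $st=0$.
So the isotopy of $G$, which is the side $s=1$ of this square, is homotopic
with fixed ends to the side $t=1$.

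The latter is generated by the function $Q\circ\varphi_1-Q$, composed with a
family of symplectomorphisms. That function takes values in $[0,A]$.
Continuation from the constant Hamiltonian $A$, together with (F2), shows that
the fundamental class $e_\C$ lies in the image of
$HF_\C^{<2A}(G)\to HF_\C^{<2A}(0)$.

\smallskip
\emph{Step 4: restriction to a distant fibre.} As in \cite{McD,BGZ}, we use
that curves far out in $\whV$ are standard. Choose the Floer data for $G$, for
$0$, and for the continuation map to be split everywhere outside $W_\rho$,
with the same small Morse function $g$ on $\whV$. We arrange that $g$ is
linear in $r$ with positive slope near $r=2$, and that $g|_{\{r\geq2\}}$
attains its maximum at a single point $v_0$. Transversality is achieved in
each factor separately, and by perturbing inside $W_\rho$.

Consider a Floer or continuation cylinder whose output lies over $v_0$. Apply
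the integrated maximum principle \cite[Lemma~7.2]{AS} to the part of its
$\whV$-component in $\{r\geq2\}$. If the input lies outside this region, that
part has negative energy, which is absurd. If the input lies over a point
$v_1$ of the region, the energy is at most $g(v_1)-g(v_0)\leq0$. So the
cylinder is contained in $\{v_0\}\times\C$.

Projection onto the generators over $v_0$ is therefore a chain map. It induces
homomorphisms
\[ \res\colon HF^{<2A}(G)\to HF_\C^{<2A}(G),\qquad
\res\colon H_*(W,\partial W)\to\Z e_\C, \]
which commute with continuation. The second one sends $e$ to $e_\C$ and kills
all classes of lower dimension.

The first one is surjective. Indeed, by Step~2 both groups can be computed in
the action window $(A/2,2A)$, which contains only perturbations of the orbits
with action $A$. Cylinders between these have arbitrarily small energy. They
stay close to the unperturbed orbits, so by Step~1 they avoid $W_\rho$. Hence
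the complex in $Z$ is the tensor product of the complex in $\C$ with the Morse
complex of $g$. In the latter, the fundamental class of $(V,\partial V)$ has
coefficient $1$ at $v_0$.

\smallskip
\emph{Step 5.} By Steps~3 and~4, some class in $HF^{<2A}(G)$ is mapped to
$e+c\in H_*(W,\partial W)$, where $c$ is a sum of classes of dimension less
than $2n$. As in \cite{Zhou}, we observe that $c$ is nilpotent, so $e+c$ is
invertible. Multiplying by its inverse, regarded as an element of
$HF^{<A}(0)$, gives the required class.
\end{proof}

We shall use the proposition through (F4), in the manner of Kislev and
Shelukhin~\cite{KS}.

\begin{cor}\label{cor:factor}
Let $K'$ be obtained from an admissible $K$ by inserting $G$ in a time
interval where $K$ vanishes. For $a'\geq a+3A$, the level-raising map
$HF^{<a}(K)\to HF^{<a'}(K)$ factors through $HF^{<a'}(K')$. Both factors
commute with continuation maps in $K$.\qed
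\end{cor}

\section{Controlled complexes}\label{sec:control}
Let $X\subset Z$ be a compact, connected polyhedron with a fixed metric. Put
$\Pi=\pi_1(Z)$, and let $\widetilde X$ be the preimage of $X$ in the universal
cover of $Z$.

Consider finitely generated free abelian groups whose basis elements are
labelled by points of $X$. A homomorphism has \emph{radius} $\leq\delta$ if
its non-zero matrix entries join points at distance $\leq\delta$. For small
$\delta$ it lifts to $\widetilde X$, where it becomes a homomorphism of based
$\Z[\Pi]$-modules. We need the algebraic form of the thin $h$-cobordism
theorem of Chapman, Ferry and Quinn; see \cite{Qui} and
\cite[Section~2]{Bar}.

\begin{thm}\label{thm:thin}
There is a $\delta>0$ such that, whenever an isomorphism and its inverse have
radius $\leq\delta$, its lift represents zero in $\Wh(\Pi)$.
\end{thm}

In \cite{Bar} this is stated for automorphisms. The general case follows,
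since a non-zero term in the determinant gives a bijection of radius
$\leq\delta$ between the two bases.

Now triangulate $X$. For a subcomplex $S$, let $S^+$ be the union of the
closed simplices that meet $S$, and write $S^{+k}$ for the $k$-fold iterate.
We write $H$ for homology in this section.

\begin{defn}
A \textbf{system} is a functor $F$ from subcomplexes of $X$ to $\Z/2$-graded
complexes with finitely generated homology, such that $F(\emptyset)$ is
acyclic and every square formed by $S\cap S'$, $S$, $S'$, $S\cup S'$ has
acyclic total complex.

A system $P$ is \textbf{cellular} if $P(S)=\bigoplus_{\sigma\subset S}P_\sigma$,
where the $P_\sigma$ are based, finitely generated free abelian groups indexed
by the simplices.

A natural transformation $F\to F'$ is a \textbf{near-isomorphism} if, for
every $S$, the kernel and the cokernel of $HF(S)\to HF'(S)$ are killed by
passing from $S$ to $S^+$.
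\end{defn}

In a cellular system the differential maps $P_\sigma$ into $P(\sigma)$. So
$P(X)$ lifts to a based complex $\widetilde P$ over $\Z[\Pi]$. We call $P$
\textbf{trivial} if $\widetilde P$ is contractible and has zero torsion.

The torsion of a contractible, based, $\Z/2$-graded complex is the class of
$d+h$, from the odd to the even part, where $h$ is a contraction with
$h^2=0$. Choosing $h$ amounts to splitting off the image of $d$, and two
splittings differ by a block unipotent matrix. So the torsion is well defined.
It is additive in based short exact sequences, and for $\Z$-graded complexes
it is the usual one \cite{Mil}.

\begin{lem}\label{lem:model}
Every system $F$ has a cellular model, that is, a natural quasi-isomorphism
$P\to F$ with $P$ cellular. A natural transformation of systems lifts, up to
homotopy, to any given models.
\end{lem}

\begin{proof}
Argue by induction over the simplices. Suppose $P$ has been constructed over
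$\partial\sigma$. Choose a finitely generated free complex $P_\sigma$ and a
quasi-isomorphism
\[ P_\sigma\longrightarrow\Cone\bigl(P(\partial\sigma)\to F(\sigma)\bigr). \]
Its two components define the differential $P_\sigma\to P(\partial\sigma)$ and
a quasi-isomorphism $P(\sigma)\to F(\sigma)$. The condition on squares extends
this to all subcomplexes. Lifts are constructed by the same induction, because
maps from free complexes lift up to homotopy through quasi-isomorphisms.
\end{proof}

\begin{lem}\label{lem:control}
If the mesh of the triangulation is sufficiently small, the following holds.
\begin{itemize}
\item[(a)] A cellular system $P$ is trivial if $HP(S)\to HP(S^{+2})$ is zero
for all $S$.
\item[(b)] If $F\to F'$ is a near-isomorphism, then a model of $F$ is trivial
if and only if a model of $F'$ is.
\end{itemize}
\end{lem}

\begin{proof}
(a) For complexes of free abelian groups, a composite of two maps that vanish
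in homology is null-homotopic. So each inclusion $P(S)\to P(S^{+4})$ is
null-homotopic. By induction on $\dim\sigma$ we construct a contraction $h$
with
\[ h(P_\sigma)\subset P\bigl(\sigma^{+4(\dim\sigma+1)}\bigr). \]
On $P_\sigma$ write $d=d_\sigma+d'$, where $d'$ takes values in
$P(\partial\sigma)$. By the inductive hypothesis,
\[ 1-hd'\colon(P_\sigma,d_\sigma)\longrightarrow
P\bigl(\sigma^{+4\dim\sigma}\bigr) \]
is a chain map. It becomes null-homotopic after four more enlargements, and a
null-homotopy defines $h$ on $P_\sigma$.

Replacing $h$ by $hdh$ achieves $h^2=0$. Then $d+h$ is its own inverse. Label
the basis of $P_\sigma$ by the barycentre of $\sigma$. The radius of $d+h$ is
at most the mesh times a constant depending only on $\dim X$. For small mesh,
$h$ lifts to $\widetilde P$, and Theorem~\ref{thm:thin} applies.

(b) Lift the map to the models. By the long exact sequence, its cone satisfies
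the hypothesis of (a). The claim follows from the additivity of torsion.
\end{proof}

By (b), triviality does not depend on the model, so we may speak of trivial
systems.

\section{Proof of Theorem~\ref{thm:torsion}}\label{sec:proof}

\subsection{Test functions}
Let $\theta\colon\R\to[-1,1]$ be smooth and odd, with $\theta'>0$ on $(-1,1)$
and $\theta=1$ on $[1,\infty)$. Let $\Omega\subset\whV\times\R$ be the set
$\{r\leq3,\ |y|\leq3\}$ with its corners rounded. Choose a flat function
$\ell(r,y)\geq0$ that is positive exactly on the interior of $\Omega$,
non-increasing in $r$ and $|y|$, and equal to $3$ on $\{r\leq2,\ |y|\leq2\}$.
For a constant $\kappa>0$, to be fixed below, put
\[ f_\emptyset=\kappa\,\theta(x+\ell),\qquad f_X=\kappa\,\theta(x-\ell). \]
Near $W_1$ these functions are constant, equal to $\kappa$ and $-\kappa$, so
they extend over $\core$. Their difference is non-negative, flat and compactly
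supported. Both have the following property.
\begin{itemize}
\item[($*$)] The flow of $f$ never decreases $y$. A trajectory along which $y$
is constant is a point at which $f=\pm\kappa$.
\end{itemize}

Let $Z_-=\{f_\emptyset\leq0\}$ and $Z_+=\{f_X\leq0\}$. The closure of
$Z_+\setminus Z_-$ is $W_1$ with a collar attached. It meets $Z_-$ in a copy
of $\Omega$, which is a thickened page. Choose a triangulation of $Z$, not
necessarily smooth, in which $Z_\pm$ are subcomplexes. By excision and the
topological invariance of torsion \cite{Cha}, it suffices to prove
Theorem~\ref{thm:torsion} for the pair $(Z_+,Z_-)$.

Let $X$ be a finite connected subcomplex that is a neighbourhood of
$\supp(f_\emptyset-f_X)$. Subdivide until Lemma~\ref{lem:control} holds. Near
$\supp(f_\emptyset-f_X)$ choose a smooth partition of unity by flat functions
$u_\sigma$, indexed by the simplices of $X$. We require $u_\sigma$ to be
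supported in the open star of the barycentre of $\sigma$ in the barycentric
subdivision. For a subcomplex $S\subset X$ put
\[ w_S=(f_\emptyset-f_X)\sum_{\sigma\subset S}u_\sigma,\qquad
f_S=f_\emptyset-w_S. \]
This is consistent with the notation $f_\emptyset$ and $f_X$, and we have:
\begin{itemize}
\item[(i)] $f_S=f_X$ on $S$, and $\supp w_S$ lies in the interior of $S^+$.
\item[(ii)] The functions $w_S-w_{S\cap S'}$ and $w_{S'}-w_{S\cap S'}$ have
disjoint supports.
\end{itemize}
For (ii), note that two of the open stars meet only if one simplex is a face
of the other. Choose functions $\psi_S\colon Z\to[0,1]$ supported in the
interior of $S^+$ and equal to $1$ near $\supp w_S$, with $1-\psi_S$ flat.

Cut off $f_\emptyset$ far away from $X$, so that all $f_S$ become admissible.
Choose $L>1$ with $|y|\leq L$ on a neighbourhood of $X$. Now fix $\kappa<1$ so
small that (F3) applies to the $f_S$. We also require the following of all
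convex combinations of the functions $f_S-\alpha\psi_{S'}$,
$0\leq\alpha\leq\kappa$. Their time-one trajectories have action in $[-1,1]$,
and they are so short that
\begin{itemize}
\item none joins two of the disjoint supports in (ii), or joins $\supp w_S$ to
$\supp(1-\psi_S)$, or $\supp\psi_S$ to the complement of $S^+$;
\item those that meet $X$ stay in $\{|y|\leq L\}$ and away from the cut-off.
\end{itemize}
None of these choices depends on $\rho$.

\subsection{The Hamiltonians}
Let $\zeta$ be a function on $Z$ that vanishes near $\core$ and equals $1$
outside $W_1$. With $T=3L$, set
\[ H=Tx\cdot(\zeta\circ\Phi_\rho^{-1}). \]
Outside $W_\rho$, the flow of $H$ is translation in $y$ with speed $T$. Call a
trajectory of $H$ of duration at most one \emph{trapped} if it meets $W_\rho$.
A trapped trajectory stays in $W_\rho\cup\{r\leq\rho^2,\ |x|\leq\rho\}$. It
starts in $\{y\leq\rho\}$ and ends in $\{y\geq-\rho\}$.

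The action of a trapped trajectory is $O(\rho)$. Indeed, the integrand
$H-\lambda(X_H)$ equals $Tx/2$ outside $W_\rho$. On $W_\rho$ it is $\rho$
times a fixed function composed with $\Phi_\rho^{-1}$.

With $B$ and $G$ from Section~\ref{sec:spectral}, and $\mu\in[0,1]$, define
\[ K_\mu(f)=f*\mu H*0*\mu B,\qquad K'(f)=f*H*G*B. \]
To make these admissible, multiply $H$ and $B$ by a cut-off function of $z$.
We take it equal to $1$ on a disc so large that trajectories starting near $X$
do not leave it. The first of the four arcs of an orbit is its \emph{test
arc}. An orbit is \emph{relevant} if its test arc meets $X$. We write $p_0$
and $p_1$ for the initial and the final point of the test arc.

\begin{lem}\label{lem:gap}
There are $\eps\in(0,\kappa/4)$ and $\rho_0>0$ with the following property.
For $\rho\leq\rho_0$, $\mu\in[0,1]$, $\alpha\in[0,\eps]$,
$f\in\{f_\emptyset,f_X\}$ and any $S$, every relevant orbit of
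$K_\mu(f-\alpha\psi_S)$ has action of absolute value at least $\kappa/2$.
\end{lem}

\begin{proof}
Consider a sequence of such orbits with $\alpha,\rho\to0$. We show that,
along a subsequence, the action tends to $\pm\kappa$. We may assume that $f$
is fixed and that the test arcs converge to a trajectory of $f$. By ($*$),
this limit satisfies $y(p_1)\geq y(p_0)$.

Suppose first that the $H$-arcs are trapped. Then the $B$-arcs are stationary
with $B=0$, and the $H$-arcs have action $O(\rho)$. In the limit,
$y(p_1)\leq0\leq y(p_0)$. So $y$ is constant along the limiting test arc, and
by ($*$) its action is $\pm\kappa$.

Now suppose that the $H$-arcs are not trapped. Then $x$ is constant and
bounded along the $H$- and $B$-arcs, and
\[ y(p_0)-y(p_1)=\mu T+\mu\nu(x). \]
Hence $\mu\to0$ and $\mu\nu(x)\to0$, and again $y$ is constant along the
limiting test arc. The remaining arcs have total action
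$\mu\bigl(Tx/2+B(x)-x\nu(x)/2\bigr)$, which tends to zero.
\end{proof}

\begin{lem}\label{lem:high}
Let $\rho$ be small, and let $f$ be a convex combination of $f_\emptyset$ and
some $f_S$. Then every relevant orbit of $K'(f)$ has action greater than $1$.
\end{lem}

\begin{proof}
The last two arcs together apply the map $\varphi_1^\sharp$, which does not
decrease $y$. Since $|y(p_0)|,|y(p_1)|\leq L$ and $T=3L$, the $H$-arc must be
trapped. Its end point satisfies $|x|\leq\rho$ and $-\rho\leq y\leq L$. There
the flows of $G$ and $B$ are stationary, with $G=4$ and $B=0$. So the action
is at least $4-1-O(\rho)$.
\end{proof}

We now fix $\rho\leq\rho_0$ so small that Proposition~\ref{prop:spectral} and
Lemma~\ref{lem:high} hold, and $3A\leq\eps/4$.

\subsection{A family of systems}
Choose $0=\mu_0<\dots<\mu_m=1$ such that
$|K_{\mu_i}(f)-K_{\mu_{i+1}}(f)|\leq\eps/4$. Put
\[ a_j=a_0+j\eps/4,\qquad j=0,1,2,3, \]
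where $a_0\in(0,\eps/4)$ is very small. Only finitely many Hamiltonians occur
in the diagrams below. We choose $a_0$ such that the $a_j$ avoid their
spectra, and we apply (F1) to all of them at once. Define
\[ F_{i,j}(S)=\Cone\Bigl(C\bigl(K_{\mu_i}(f_\emptyset)-a_j\bigr)
\longrightarrow C\bigl(K_{\mu_i}(f_S)-a_j\bigr)\Bigr). \]
By (ii) and Lemma~\ref{lem:excision}, each $F_{i,j}$ is a system. Continuation
gives natural transformations $F_{i,j}\to F_{i',j+1}$ for $|i-i'|\leq1$.

\begin{lem}\label{lem:shift}
For $j<j'$, the map $F_{i,j}\to F_{i,j'}$ is a near-isomorphism.
\end{lem}

\begin{proof}
Put $\eta=a_{j'}-a_j$ and $\psi=\psi_S$. Write $[f,f']$ for the cone of the
map $C(K_{\mu_i}(f)-a_j)\to C(K_{\mu_i}(f')-a_j)$. Consider the commutative
diagram
\[
\begin{CD}
[f_\emptyset,f_S] @>>> [f_\emptyset-\eta\psi,f_S-\eta\psi] @>{(1)}>>
[f_\emptyset-\eta,f_S-\eta]\\
@VVV @VVV @VVV\\
[f_\emptyset,f_{S^+}] @>{(2)}>> [f_\emptyset-\eta\psi,f_{S^+}-\eta\psi] @>>>
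[f_\emptyset-\eta,f_{S^+}-\eta].
\end{CD}
\]
The rows are the maps $F_{i,j}\to F_{i,j'}$ on $S$ and on $S^+$.

The map (1) is a quasi-isomorphism by Lemma~\ref{lem:excision}, applied to
$w_S$ and $\eta(1-\psi)$.

For (2), consider the paths $f_\emptyset-\alpha\psi$ and
$f_{S^+}-\alpha\psi$, $0\leq\alpha\leq\eta$. An orbit whose test arc misses
$\supp\psi$ is independent of $\alpha$, so its action is not $a_j$. A test arc
that meets $\supp\psi$ stays in $S^+$, where $f_{S^+}=f_X$. By
Lemma~\ref{lem:gap}, such an orbit does not have action $a_j$ either. So (2)
is a quasi-isomorphism by (F2).

Inverting (1) and (2) gives a homomorphism from the homology of $F_{i,j'}(S)$
to that of $F_{i,j}(S^+)$. Its composites with the two rows are the outer
vertical maps. This proves the lemma.
\end{proof}

\begin{lem}\label{lem:all}
If one of the systems $F_{i,j}$ is trivial, then all of them are.
\end{lem}

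\begin{proof}
By Lemmas~\ref{lem:shift} and~\ref{lem:control}, triviality does not depend on
$j$. In the sequence
\[ F_{i,0}\longrightarrow F_{i+1,1}\longrightarrow F_{i,2}\longrightarrow
F_{i+1,3}, \]
both composites of two consecutive arrows are near-isomorphisms. The first
controls the cokernel of the middle arrow, and the second its kernel. So the
middle arrow is a near-isomorphism, and triviality does not depend on $i$.
\end{proof}

\subsection{The two ends of the family}

\begin{lem}\label{lem:end}
The system $F_{m,0}$ is trivial.
\end{lem}

\begin{proof}
Fix $S$. Along the linear path from $f_\emptyset$ to $f_S$, the orbits of
$K'(f)$ that are not relevant do not change. The relevant ones have action
greater than $1$ by Lemma~\ref{lem:high}. By (F2), the maps
\[ HF^{<a_j}\bigl(K'(f_\emptyset)\bigr)\longrightarrow
HF^{<a_j}\bigl(K'(f_S)\bigr) \]
are isomorphisms. By Corollary~\ref{cor:factor}, raising the level from $a_j$
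to $a_{j+1}$ therefore kills the kernel and the cokernel of
\[ HF^{<a_j}\bigl(K_1(f_\emptyset)\bigr)\longrightarrow
HF^{<a_j}\bigl(K_1(f_S)\bigr). \]
The long exact sequence of the cone shows that $F_{m,0}(S)\to F_{m,2}(S)$ is
zero in homology. This map comes from a near-isomorphism, by
Lemma~\ref{lem:shift}. Hence $F_{m,0}(S)\to F_{m,0}(S^+)$ is zero in homology,
and Lemma~\ref{lem:control}~(a) applies.
\end{proof}

Put $Y_S=Z_-\cup(S\cap Z_+)$, and let $P(S)$ be the simplicial chain complex
of $(Y_S,Z_-)$. This is a cellular system, and
\[ \widetilde P=C_*(Z_+,Z_-;\Z[\Pi]). \]

\begin{lem}\label{lem:start}
The system $P$ is trivial if $F_{0,0}$ is.
\end{lem}

\begin{proof}
Let $N_S=\{f_S\leq a_0\}$. By (F3), the system $F_{0,0}$ is naturally
quasi-isomorphic to the system of singular chains of $(N_S,N_\emptyset)$. By
excision we may ignore the cut-off of $f_\emptyset$. By (i) we have
\[ Y_S\subset N_S\subset N_\emptyset\cup(N_X\cap\supp w_S). \]

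Consider the flow of $-\partial_x$, cut off near $W_1$, up to time
$\theta^{-1}(a_0/\kappa)$. It maps each of $Z_\pm$, $N_\emptyset$ and $N_X$
into itself. At the final time it takes $N_\emptyset$ into $Z_-$, and $N_X$
into $Z_+$. Since $a_0$ is very small, it keeps $\supp w_S$ and
$S\cap(Z_+\setminus Z_-)$ inside $S^+$.

We obtain a map $(N_S,N_\emptyset)\to(Y_{S^+},Z_-)$. Its composites with the
inclusions of the $Y$-pairs into the $N$-pairs are homotopic to the inclusions
induced by $S\subset S^+$. So the natural map from $P$ to the singular system
is a near-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
By Lemmas~\ref{lem:end}, \ref{lem:all} and~\ref{lem:start}, the system $P$ is
trivial. This says that $C_*(Z_+,Z_-;\Z[\Pi])$ is contractible and has zero
torsion.
\end{proof}

\section{Proof of Theorem~\ref{thm:diffeo}}\label{sec:diffeo}
The manifold $M$ is an open book with page $V$ and trivial monodromy, so
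$V\subset M$ induces an isomorphism of fundamental groups.

(a) Let $V'$ be the preimage of $V$ in the universal cover $\widetilde W$. By
Theorem~\ref{thm:torsion} we have $H_*(\widetilde W,V')=0$. Thus $V'$ is
connected, which means that $\pi_1(V)\to\pi_1(W)$ is surjective. The kernel is
$\pi_1(V')$, and it is perfect because $H_1(V')=0$.

(b) The boundary of $V\times D^2$ is $\pi_1$-injective, so the condition is
necessary. Conversely, suppose that the kernel is trivial. By
Theorem~\ref{thm:torsion}, the inclusion $V\subset W$ is then a simple
homotopy equivalence.

Let $V_\pm\subset M$ be the product of $V$ with a short arc around
$\pm1\in S^1$. The closure of $M\setminus(V_-\cup V_+)$ is
$\partial V_-\times[0,1]$. So $W$ is a cobordism from $V_-$ to $V_+$ that is a
product along the sides. Both inclusions $V_\pm\subset W$ are simple homotopy
equivalences, since all pages are isotopic in $M$. As $\dim W\geq6$, the
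$s$-cobordism theorem gives a diffeomorphism
\[ V\times D^2\cong V_-\times[0,1]\longrightarrow W \]
that is the identity on $V_-$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
A Stein filling $W$ is built from handles of index at most $n$. So it is
obtained from a collar of $M$ by attaching handles of index at least $n\geq3$,
and $\pi_1(M)\to\pi_1(W)$ is injective. This proves (a). Part (b) is immediate
from Theorem~\ref{thm:diffeo}.
\end{proof}

\begin{ex}
(1) Let $Q$ be a closed, connected manifold of dimension at least two, and
$k\geq1$. Every Stein filling of the sphere bundle $S(T^*Q\oplus\C^k)$ is
diffeomorphic to the disc bundle. If $\pi_1(Q)$ is residually solvable, the
same is true for every symplectically aspherical filling. This covers all lens
spaces and all surfaces.

(2) If $\partial(V\times D^2)$ and $\partial(V''\times D^2)$ are
contactomorphic, for Liouville domains $V$ and $V''$, then $V\times D^2$ and
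$V''\times D^2$ are diffeomorphic. In particular, the simple homotopy type of
$V$ is an invariant of $(M,\xi)$.
\end{ex}

\begin{rem}\label{rem:open}
In general, Theorem~\ref{thm:torsion} shows that $W$ is homotopy equivalent to
the plus construction of $V$ with respect to the kernel of
$\pi_1(M)\to\pi_1(W)$. If this kernel is non-trivial, every handle
decomposition of $W$ has handles of index at least $2n-2$. Our argument only
involves local coefficients that are defined on $W$, so it cannot detect such
a kernel.
\end{rem}

\section{Stein deformation type}\label{sec:symp}

\begin{proof}[Proof of Theorem~\ref{thm:flexible}]
By Cieliebak's theorem we may take the given subcritical filling to be
$V\times D^2$, with $V$ Stein. Let $W$ be a flexible Stein filling of the same
contact manifold. Section~\ref{sec:diffeo} provides a diffeomorphism
$V\times D^2\to W$ that is the identity on $V_-\subset M$.

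Along $V_-$, both complex tangent bundles are identified, up to homotopy, with
$\xi\oplus\C$, and the diffeomorphism respects these identifications. Since
$V_-$ is a deformation retract of $V\times D^2$, the two Stein structures are
homotopic as almost complex structures. Both are flexible. In real dimension
greater than four, flexible Stein structures that are homotopic as almost
complex structures are Stein homotopic \cite[Theorems~14.5 and~15.14]{CE}.
\end{proof}

\end{document}
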